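\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ocap}{cap}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Allostery and the embedding problem]
{Mean dimension, allostery and the embedding problem for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Park and Qiao expected every minimal action of an amenable group $G$ with mean dimension less than $d/2$ to embed in the shift on $([0,1]^d)^G$. We show that this fails even for topologically free actions, and we determine the groups for which mean dimension is the wrong invariant. If $G$ is allosteric, it has a topologically free minimal action of mean dimension zero which embeds in no cubical shift, even up to null sets. If $G$ is not allosteric, all its topologically free minimal actions have the uniform Rokhlin property, and those of mean dimension less than $d/2$ embed in $([0,1]^d)^G$ up to null sets. For every infinite amenable group we also find the optimal inequality between dynamical dimension and mean dimension of minimal actions.
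\end{abstract}

\maketitle

\section{Introduction}

Mean dimension counts the real parameters that a dynamical system needs per element of the acting group. It was defined by Gromov \cite{Gro} and developed by Lindenstrauss and Weiss \cite{LW}, and its main application has been to the embedding problem.

Throughout, $G$ is an infinite countable discrete amenable group. It acts on the \textbf{cubical shift} $([0,1]^d)^G$ by $(gx)_h=x_{hg}$. An \textbf{embedding} of a $G$-action in this shift is a continuous equivariant injection. An \textbf{almost embedding} \cite{Mey} is a continuous equivariant map which, for every invariant probability measure, is injective on a Borel set of full measure. Jin, Park and Qiao asked the following.

\begin{question}[\cite{JPQ}]\label{question}
What is the largest constant $C(G,d)$ such that every minimal $G$-action of mean dimension less than $C(G,d)$ embeds in $([0,1]^d)^G$?
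\end{question}

For $G=\mathbb Z$, Lindenstrauss \cite{Lin} proved that the constant is at least $d/36$, and the work of Lindenstrauss--Tsukamoto \cite{LT} and Gutman--Tsukamoto \cite{GT} shows that it is $d/2$. The same threshold holds for free minimal $\mathbb Z^k$-actions \cite{GQT}. Jin, Park and Qiao proved $C(G,d)\le d/2$ for all $G$ and expected equality.

Naryshkin \cite{Nar} obtained the threshold $d/2$ for free actions with the uniform Rokhlin property (URP) of Niu \cite{Niu} and dynamical comparison; see \cite{GutLiu} for a generic version. Glasner and Liu \cite{GL} established both properties for free actions on finite-dimensional spaces. Whether all free minimal actions have them is listed as open in \cite{GutLiu}.

Without minimality, mean dimension does not control embeddability even for free $\mathbb Z$-actions, as Dranishnikov and Levin showed \cite{DL}. This led Meyerovitch \cite{Mey} to a second invariant, the dynamical dimension $\dim(X,G)\ge\mdim(X,G)$. He proved that $\dim(X,G)<d/2$ yields an almost embedding in $([0,1]^d)^G$. For $G=\mathbb Z$, Shi \cite{Shi} proved that it yields an embedding. So behind Question \ref{question} lies the problem of whether minimality forces the two dimensions to agree.

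Some form of freeness is needed: a $\mathbb Z^2$-action on which one generator acts trivially can have mean dimension zero and still fail to embed. The natural assumption for a minimal action is that it is \textbf{topologically free}, meaning that $\Fix(h)$ has empty interior for every $h\ne e$. An action is \textbf{essentially free} if every such $\Fix(h)$ is null for every invariant probability measure. Following Joseph \cite{Jos1}, $G$ is \textbf{allosteric} if it has a minimal action which is topologically free but not essentially free. Joseph found the first amenable examples among wreath products \cite{Jos2}. The lamplighter group is one (Example \ref{lamplighter}).

\begin{theorem}\label{counterexample}
If $G$ is allosteric, then there is a topologically free minimal $G$-action of mean dimension zero which has no almost embedding, and hence no embedding, in $([0,1]^d)^G$ for any $d$.
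\end{theorem}

Allostery is the only source of this phenomenon.

\begin{theorem}\label{dichotomy}
The following conditions on $G$ are equivalent.
\begin{enumerate}
\item $G$ is not allosteric.
\item Every topologically free minimal $G$-action has the URP.
\item Every topologically free minimal $G$-action satisfies $\dim(X,G)=\mdim(X,G)$.
\item For every $d$, every topologically free minimal $G$-action of mean dimension less than $d/2$ has an almost embedding in $([0,1]^d)^G$.
\item Every topologically free minimal $G$-action of mean dimension zero has an almost embedding in some cubical shift.
\end{enumerate}
\end{theorem}

In particular, every free minimal action of a non-allosteric amenable group has the URP. For these actions mean dimension zero is equivalent to the small boundary property, since the latter is equivalent to $\dim(X,G)=0$ \cite{Mey}.

To treat all minimal actions, let $k(G)\in\mathbb N\cup\{\infty\}$ be the supremum of the essential supremum of $z\mapsto|G_z|$, taken over all infinite minimal $G$-actions and all their invariant probability measures. Here $G_z$ is the stabilizer of $z$. For instance, $k(\mathbb Z)=1$, while $k(G)=\infty$ if $G$ has an infinite normal subgroup of infinite index.

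\begin{theorem}\label{general}
For every $G$ and $d$ we have $C(G,d)\le d/(2k(G))$. In particular $C(G,d)=0$ if $k(G)=\infty$. If $k(G)<\infty$, then every minimal $G$-action satisfies
$$\dim(X,G)\le k(G)\cdot\mdim(X,G),$$
and so has an almost embedding in $([0,1]^d)^G$ whenever $\mdim(X,G)<d/(2k(G))$. The factor $k(G)$ is optimal, and no finite factor works if $k(G)=\infty$.
\end{theorem}

\begin{remark}
We do not settle the embedding problem for free minimal actions of all amenable groups. The action in Theorem \ref{counterexample} is not free, and our results say nothing about free actions of allosteric groups. Also, the positive statements above give almost embeddings. They give true embeddings for distal actions, by \cite[Proposition 10.2]{Mey}, and, when $G$ is not allosteric, for free actions with dynamical comparison, by \cite[Theorem A]{Nar}. In general we do not prove the lower bound $C(G,d)\ge d/(2k(G))$.
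\end{remark}

Section \ref{sec:pre} contains the definitions and the results that we quote. Section \ref{sec:construction} constructs the action of Theorem \ref{counterexample}. Section \ref{sec:urp} establishes the URP, and Section \ref{sec:proofs} completes the proofs of Theorems \ref{dichotomy} and \ref{general}.

\section{Preliminaries}\label{sec:pre}

\subsection{Group actions}

All actions are by homeomorphisms of nonempty compact metrizable spaces, and all invariant measures are Borel probability measures. We fix finite symmetric sets $e\in K_1\subset K_2\subset\cdots$ with union $G$. A nonempty finite set $F\subset G$ is \textbf{$(K,\epsilon)$-invariant} if $|KF\triangle F|<\epsilon|F|$.

An infinite minimal action has no isolated points, and its invariant measures have no atoms. By Baire's theorem, a minimal action is topologically free if and only if some point has trivial stabilizer. Hence minimal extensions of topologically free minimal actions are topologically free.

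\begin{lemma}\label{graph}
Let $(Z,G)$ be minimal, $Z_0\subset Z$ a nonempty invariant set, $H$ a compact metrizable space, and $\theta:Z_0\to H$ continuous. Then the closure $X$ of $\{(z,(\theta(gz))_{g\in G}):z\in Z_0\}$ in $Z\times H^G$ is a minimal extension of $Z$.
\end{lemma}

\begin{proof}
By continuity, $X$ has exactly one point over each $z\in Z_0$. A nonempty closed invariant subset of $X$ projects onto $Z$, so it contains all these points and equals $X$.
\end{proof}

\begin{lemma}\label{finitestab}
Let $\mu$ be an invariant measure of $(Z,G)$ for which almost every stabilizer is finite. Then every $h$ with $\mu(\Fix(h))>0$ has a finite conjugacy class, and almost every stabilizer lies in a finite normal subgroup of $G$.
\end{lemma}

\begin{proof}
Choose $n$ such that the invariant set $Z_n=\{z:|G_z|\le n\}$ satisfies $\beta=\mu(Z_n\cap\Fix(h))>0$. All conjugates of $h$ give the same value $\beta$, and each point of $Z_n$ is fixed by at most $n$ of them. So $h$ has at most $n/\beta$ conjugates. It also has finite order.

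Almost every stabilizer consists of finitely many such elements. By Dietzmann's lemma, a finite conjugation-invariant set of elements of finite order generates a finite normal subgroup.
\end{proof}

The next example is of the type constructed in \cite{Jos2}.

\begin{example}\label{lamplighter}
Let $G=(\bigoplus_{\mathbb Z}\mathbb Z/2)\rtimes\mathbb Z$. For $n\ge1$ let $\Lambda_n$ be the finite-index subgroup of pairs $(\xi,m)$ such that $10^n$ divides $m$ and $\sum_{i\equiv j\bmod 10^n}\xi_i=0$ for $|j|\le n$. The orbit closure $Z$ of $(\Lambda_n)_n$ in $\prod_nG/\Lambda_n$ is equicontinuous, hence minimal. It is topologically free because $\bigcap_n\Lambda_n=\{e\}$.

The lamp at the origin moves a proportion $(2n+1)/10^n$ of the points of $G/\Lambda_n$. These proportions sum to less than $1$, so its fixed set in $Z$ has positive measure. Thus $G$ is allosteric.
\end{example}

\subsection{Castles}

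For a Borel set $E\subset X$ put $\ocap(E)=\sup_\mu\mu(E)$, where $\mu$ runs over the invariant measures. Weak$^*$ compactness gives the following standard facts.

\begin{lemma}\label{capacity}
If closed sets $E_n$ decrease to $E$, then $\ocap(E_n)\to\ocap(E)$. In particular, a closed set $E$ with $\ocap(E)<\delta$ has an open neighborhood $O$ with $\ocap(\overline O)<\delta$. For such an $E$ there is also a finite $F\subset G$ with $|\{g\in F:gx\in E\}|<\delta|F|$ for all $x$.
\end{lemma}

A \textbf{castle} is a finite family of pairs $(S_i,V_i)$, with $S_i\subset G$ finite and $V_i\subset X$ open, such that the sets $sV_i$ ($s\in S_i$) are pairwise disjoint over all $i$ and $s$. The $S_i$ are its shapes, the $V_i$ its bases, and $X\setminus\bigcup_iS_iV_i$ its remainder. An action has the \textbf{URP} if for all finite $K\subset G$ and $\epsilon>0$ it has a castle with $(K,\epsilon)$-invariant shapes whose remainder $R$ satisfies $\ocap(R)<\epsilon$.

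\begin{theorem}[\cite{DH}, {\cite[Theorem 3.13]{KS}}]\label{zerodim}
Every free action of $G$ on a zero-dimensional space has the URP, and the bases may be taken clopen.
\end{theorem}

\subsection{Mean dimension and dynamical dimension}

Let $\rho$ be a continuous pseudometric on $X$. An \textbf{$\epsilon$-embedding} is a continuous map $f$ such that $f(x)=f(x')$ implies $\rho(x,x')<\epsilon$. We write $\Widim_\epsilon(X,\rho)$ for the least dimension of a polyhedron receiving an $\epsilon$-embedding of $X$. Put $\rho_F(x,x')=\max_{g\in F}\rho(gx,gx')$. If $\rho$ is a compatible metric, then
$$\mdim(X,G)=\sup_{\epsilon>0}\ \lim_F\frac{\Widim_\epsilon(X,\rho_F)}{|F|}.$$
The limit is taken as $F$ becomes more and more invariant, and it exists by the Ornstein--Weiss lemma \cite{LW}.

For a finite open cover $\mathcal V$, let $\ord(\mathcal V,x)$ be the number of its members containing $x$, minus one. The \textbf{dynamical dimension} is
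$$\dim(X,G)=\sup_{\mathcal U}\ \inf_{\mathcal V\text{ refines }\mathcal U}\ \sup_\mu\int\ord(\mathcal V,x)\,d\mu(x).$$

\begin{theorem}[{\cite[Theorems 9.1 and 10.1]{Mey}}]\label{meyerovitch}
Every $G$-action satisfies $\mdim(X,G)\le\dim(X,G)$. If $\dim(X,G)<d/2$, then $(X,G)$ has an almost embedding in $([0,1]^d)^G$.
\end{theorem}

\begin{lemma}[Ostrand; see {\cite[Section 2]{Mey}}]\label{ostrand}
Let $\mathcal W$ be a finite open cover of $X$ of order at most $r$, and let $J$ be a finite set. There are finite families $\mathcal C_j$ $(j\in J)$, each consisting of pairwise disjoint closed sets refining $\mathcal W$, such that every point lies outside $\bigcup\mathcal C_j$ for at most $r$ indices $j$.
\end{lemma}

\begin{lemma}\label{borsuk}
Let $1\le q<D$. Every continuous odd map $[-1,1]^D\to\mathbb R^q$ vanishes at a point having at least $D-q$ coordinates equal to $\pm1$.
\end{lemma}

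\begin{proof}
The $q$-skeleton of the cube is $(q-1)$-connected and invariant under $u\mapsto-u$, so it receives a continuous odd map from $S^q$. Now apply the Borsuk--Ulam theorem.
\end{proof}

\section{A constructive proof of Theorem \ref{counterexample}}\label{sec:construction}

We prove a more general statement.

\begin{proposition}\label{construction}
Let $(Z,G)$ be an infinite minimal action with an invariant measure $\mu$ such that $\mu(\{z:|G_z|=\infty\})>0$. Then $Z$ has a minimal extension $X$ with $\mdim(X,G)=0$ which has no almost embedding in any cubical shift.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $Z$ be minimal and topologically free, with $\mu(\Fix(h))>0$ for some $h\ne e$ and some invariant $\mu$. Then $Z$ is infinite.

Suppose that almost every stabilizer is finite. By Lemma \ref{finitestab}, $h$ has finitely many conjugates. The union of their fixed sets is closed, invariant and nonempty, so it equals $Z$. One of these sets then has interior, a contradiction. Hence Proposition \ref{construction} applies, and the extension $X$ is topologically free.
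\end{proof}

As in \cite{LW,JPQ}, the action $X$ is obtained by inserting a dense set of patterns along a thin part of the orbits. The difference is that its free parameters are attached to the points of an orbit of $Z$, and not to the elements of $G$. Mean dimension divides their number by the size of a F\o lner set and does not see them. A cubical shift must accommodate them at the rate of $d$ per orbit point.

\bigskip
\noindent\textbf{Part 1: Construction of $X$.}

\medskip
\textbf{Step 1. We may assume that $Z$ is zero-dimensional.}
Choose a countable base $(B_i)$ of $Z$ with $\mu(\partial B_i)=0$. Apply Lemma \ref{graph} to the function $(1_{B_i})_i$ on the conull set $Z\setminus\bigcup_iG\partial B_i$. The resulting minimal extension is zero-dimensional, because its $\{0,1\}$-valued coordinates separate its points. It is one-to-one over a conull invariant set, so $\mu$ lifts with the same stabilizers. We replace $Z$ by this extension and fix a metric $d_Z$ on it.

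\medskip
\textbf{Step 2. The set $L$.}
A countable dense subset of $Z$ is null. By Lusin's theorem there is a compact set $L$ disjoint from it, with $\alpha=\mu(L)>0$, such that:
\begin{enumerate}
\item[(L1)] every point of $L$ has infinite stabilizer;
\item[(L2)] $L\cap\Fix(h)$ is relatively open in $L$ for every $h\in G$.
\end{enumerate}
The set $L$ is nowhere dense, so $Z_0=Z\setminus GL$ is a dense invariant set.

\medskip
\textbf{Step 3. Test sets.}
For every $j\ge1$ there are $z_j\in Z$ and a nonempty finite set $Q_j\subset Gz_j$ with
\begin{equation}\label{test}
|Q_j\cap L|>\frac\alpha2|Q_j|,\qquad |hQ_j\setminus Q_j|\le\frac{|Q_j|}{j}\quad(h\in K_j).
\end{equation}
To see this, choose a finite $F\subset G$ with $j\sum_{h\in K_j}|hF\setminus F|<\alpha|F|/2$. By invariance of $\mu$, some $z_j$ satisfies $|\{g\in F:gz_j\in L\}|\ge\alpha|F|$. For $t\ge1$ let $Q^t$ be the set of points which equal $gz_j$ for at least $t$ elements $g\in F$. Then
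$$\sum_t|Q^t|=|F|,\qquad\sum_t|Q^t\cap L|\ge\alpha|F|,\qquad\sum_t|hQ^t\setminus Q^t|\le|hF\setminus F|.$$
Hence some $t$ satisfies $|Q^t\cap L|>\frac\alpha2|Q^t|+j\sum_{h\in K_j}|hQ^t\setminus Q^t|$. Take $Q_j=Q^t$.

\medskip
\textbf{Step 4. The function $\theta$.}
Let $H=[0,1]^{\mathbb N}$, with the metric induced by $\|v\|=\sup_i|v_i|/i$. A \emph{task} is a triple $(j,P,v)$, where $P$ is a nonempty finite subset of $Gz_j\cap L$ and $v$ maps $P$ to a fixed countable dense subset of $H$. For each task and each $y\in P$, fix $g_y\in G$ with $g_yz_j=y$. List the tasks so that each one occurs infinitely often.

We inductively define disjoint clopen sets $D_n\subset Z\setminus L$ and the values of $\theta$ on them. Let $(j,P,v)$ be the $n$th task. Put
$$\Sigma=\bigcup_{y\in P}g_y^{-1}(K_n\cap G_y)g_y.$$
This is a finite symmetric subset of $G_{z_j}$ containing $e$. For $\lambda\in\Sigma^n$ let $|\lambda|$ be its word length with respect to $\Sigma$.

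Choose $0<r\le1/n$ such that the balls $B(y,r)$, $y\in P$, are pairwise disjoint and miss $D_1\cup\dots\cup D_{n-1}$. We have $g_y\lambda z_j=y$ for $\lambda\in\Sigma^n$, and $L$ is nowhere dense. So there is a nonempty clopen set $O_n\subset B(z_j,1/n)$ with
$$g_y\lambda O_n\subset B(y,r)\setminus L\qquad(y\in P,\ \lambda\in\Sigma^n).$$
Let $D_{n,y}=g_y\Sigma^nO_n$ and $D_n=\bigcup_{y\in P}D_{n,y}$. For $w\in D_{n,y}$ put
$$b(w)=\max\Big\{1-\frac{|\lambda|}{n}:\lambda\in\Sigma^n,\ w\in g_y\lambda O_n\Big\},\qquad\theta(w)=b(w)\,v(y).$$
In particular, $\theta=v(y)$ on $g_yO_n$.

Finally, put $\theta=0$ on the rest of $Z\setminus L$. Since $D_n$ lies within distance $1/n$ of $L$, the function $\theta$ is locally constant on $Z\setminus L$. Let $X\subset Z\times H^G$ be the minimal extension of $Z$ which Lemma \ref{graph} associates with $\theta|_{Z_0}$.

\bigskip
\noindent\textbf{Part 2: The fibers of $X$.}

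\begin{lemma}\label{twins}
Let $(z,x)\in X$. If $gz\notin L$, then $x_g=\theta(gz)$. If $gz=g'z$, then $x_g=x_{g'}$.
\end{lemma}

\begin{proof}
The first assertion follows from continuity of $\theta$ on the open set $Z\setminus L$, and it implies the second when $gz\notin L$. For the remaining case it suffices to prove
\begin{equation}\label{asymptotic}
\theta(hw_m)-\theta(w_m)\to0\quad\text{if }w_m\in Z_0\text{ and }w_m\to w\in L\cap\Fix(h).
\end{equation}

Suppose first that $w'\in D_{n,y}$, $b(w')>0$ and $h\in K_n\cap G_y$. Write $w'\in g_y\lambda O_n$ with $b(w')=1-|\lambda|/n$, so that $|\lambda|<n$. Since $hg_y\lambda=g_y(g_y^{-1}hg_y)\lambda$, we get $hw'\in D_{n,y}$ and $b(hw')\ge b(w')-1/n$. If $b(hw')>0$, the same argument with $h^{-1}$ gives $b(w')\ge b(hw')-1/n$; if $b(hw')=0$, this inequality is trivial. Therefore
\begin{equation}\label{slow}
\|\theta(hw')-\theta(w')\|\le1/n.
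\end{equation}

Now consider those $m$ in \eqref{asymptotic} for which $\theta(w_m)\ne0$, say $w_m\in D_{n_m,y_m}$. Each $D_n$ is compact and disjoint from $L$, so $n_m\to\infty$ and $y_m\to w$ within $L$. By (L2), $h\in K_{n_m}\cap G_{y_m}$ for large $m$, and \eqref{slow} applies. The indices with $\theta(hw_m)\ne0$ are handled in the same way, using $hw_m\to w$ and $h^{-1}$. For all other indices the difference is zero.
\end{proof}

\begin{lemma}\label{full}
For every $j$ and every function $\xi:Gz_j\cap L\to H$, the space $X$ contains the point $(z_j,x)$ given by
$$x_g=\begin{cases}\xi(gz_j),&gz_j\in L,\\ \theta(gz_j),&gz_j\notin L.\end{cases}$$
\end{lemma}

\begin{proof}
Fix a task $(j,P,v)$. Each time it occurs, say in position $n$, choose a point of $O_n\cap Z_0$ and consider the point of $X$ above it. Any limit of these points has the form $(z_j,x')$ with $x'_{g_y}=v(y)$ for $y\in P$. By Lemma \ref{twins}, $x'_g=v(gz_j)$ whenever $gz_j\in P$, and $x'_g=\theta(gz_j)$ whenever $gz_j\notin L$. Now let $P$ exhaust $Gz_j\cap L$ and let $v$ approach $\xi$.
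\end{proof}

\bigskip
\noindent\textbf{Part 3: $X$ has mean dimension zero.}

Consider the pseudometric
$$\rho((z,x),(z',x'))=\max\{d_Z(z,z'),\|x_e-x'_e\|\}.$$
Fix $\epsilon>0$, an integer $N>1/\epsilon$, and any $n\in\mathbb N$. For $y\in L$ choose $n$ distinct elements of $G_y$, using (L1). By Lemma \ref{twins} and compactness, $y$ has a clopen neighborhood over which $\|x_h-x_e\|<\epsilon$ for all these elements $h$. Hence $L$ is covered by finitely many disjoint clopen sets $U_i$, with associated $n$-element sets $T_i\subset G$, such that
\begin{equation}\label{near}
\|x_{hg}-x_g\|<\epsilon\quad\text{if }(z,x)\in X,\ gz\in U_i,\ h\in T_i.
\end{equation}
Put $U=\bigcup_iU_i$ and $T=\bigcup_iT_i$.

Let $F\subset G$ be finite. Partition $Z$ into finitely many clopen sets $A$ with the following property: for every $g\in F$, the set $gA$ has diameter less than $\epsilon$, and either it lies in some $U_i$, or it misses $U$ and $\theta$ is constant on it.

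Fix such an $A$ and let $F_A=\{g\in F:gA\subset U\}$. For $g\in F_A$ put $T(g)=T_ig$, where $gA\subset U_i$. Choose a maximal set $R_A\subset F_A$ for which the sets $T(g)$, $g\in R_A$, are pairwise disjoint. Then $|R_A|\le|TF|/n$. For every $g\in F_A$ there is $g'\in R_A$ with $T(g)\cap T(g')\ne\emptyset$. By \eqref{near}, $\|x_g-x_{g'}\|<2\epsilon$ at every point of $X$ over $A$.

Map the part of $X$ over $A$ to $([0,1]^N)^{R_A}$ by recording the first $N$ coordinates of $x_{g'}$ for $g'\in R_A$. Two points with the same image satisfy $\|x_{g'}-x'_{g'}\|<\epsilon$ for $g'\in R_A$. Hence $\|x_g-x'_g\|<5\epsilon$ for $g\in F_A$, while $x_g=x'_g$ for $g\in F\setminus F_A$. Taking the disjoint union of these cubes over all $A$ gives
\begin{equation}\label{widim}
\Widim_{5\epsilon}(X,\rho_F)\le\frac{N|TF|}{n}.
\end{equation}

Let $d_X$ be a compatible metric on $X$ and let $\eta>0$. The translates of $\rho$ separate points, so there are a finite $W\subset G$ and $\epsilon>0$ such that $\rho_W<5\epsilon$ implies $d_X<\eta$. Applying \eqref{widim} to $WF$, we obtain
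$$\lim_F\frac{\Widim_\eta(X,(d_X)_F)}{|F|}\le\frac Nn\lim_F\frac{|TWF|}{|F|}=\frac Nn.$$
Since $N$ does not depend on $n$, we conclude that $\mdim(X,G)=0$.

\bigskip
\noindent\textbf{Part 4: $X$ has no almost embedding in a cubical shift.}

Let $f:X\to([0,1]^d)^G$ be continuous and equivariant. Put $\varphi(p)=f(p)_e$, so that $f(p)_g=\varphi(gp)$. Fix an integer $N\ge4d/\alpha$. For the moment also fix $j$, and write
$$Q=Q_j,\qquad D=N|Q\cap L|,\qquad q=d|Q|.$$
By \eqref{test}, $D>2q$.

Index the coordinates of $[-1,1]^D$ by $(Q\cap L)\times\{1,\dots,N\}$. For $u$ in this cube define $\xi_u:Gz_j\cap L\to H$ by $\xi_u(y)_i=(1+u(y,i))/2$ on these indices, and by zero elsewhere. Let $p_u\in X$ be the corresponding point from Lemma \ref{full}. It depends continuously on $u$ and is fixed by $G_{z_j}$. So for $y=gz_j$ the point $p_u^y=gp_u$ depends only on $y$, and $hp_u^y=p_u^{hy}$. If $y\in L$, its $H$-coordinate at $e$ is $\xi_u(y)$.

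Apply Lemma \ref{borsuk} to the odd map
$$u\longmapsto\big(\varphi(p_u^y)-\varphi(p_{-u}^y)\big)_{y\in Q}\in\mathbb R^q.$$
It has a zero $u$ with more than $D/2$ coordinates equal to $\pm1$. Hence $\|\xi_u(y)-\xi_{-u}(y)\|\ge1/N$ for more than $|Q\cap L|/2>\alpha|Q|/4$ points $y\in Q\cap L$. Define a probability measure on $X\times X$ by
$$\nu_j=\frac1{|Q|}\sum_{y\in Q}\delta_{(p_u^y,\,p_{-u}^y)}.$$
It is carried by the closed set $\{(p,p'):\varphi(p)=\varphi(p')\}$. It gives mass at least $\alpha/4$ to the closed set $E$ of pairs with $\|x_e-x'_e\|\ge1/N$. By \eqref{test}, $\|h\nu_j-\nu_j\|\le2/j$ in total variation for $h\in K_j$.

A weak$^*$ limit point $\nu$ of $(\nu_j)$ is therefore invariant and satisfies $\nu(E)\ge\alpha/4$. By invariance, $f(p)=f(p')$ for $\nu$-almost every pair. The average of the two marginals of $\nu$ is an invariant measure on $X$. If $f$ were injective on a set of full measure for it, then $\nu$ would be carried by the diagonal, contradicting $\nu(E)>0$. This proves Proposition \ref{construction}. \qed

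\section{The uniform Rokhlin property}\label{sec:urp}

\begin{proposition}\label{urp}
Let $(X,G)$ be an infinite minimal action. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is topologically free and $G$ is not allosteric;
\item[(b)] every infinite minimal $G$-action is essentially free.
\end{enumerate}
Then $(X,G)$ has the URP.
\end{proposition}

The proof has three parts. We find essentially free factors whose coordinates rarely differ from zero, use them to color the orbits with four colors, and pull back a castle from the space of all colorings. The disjoint thresholds in Part 2 go back to Ostrand; compare \cite[Section 8]{Mey}. The passage to a bounded number of colors is a variant of Naryshkin's cover reduction \cite{Nar}.

\bigskip
\noindent\textbf{Part 1: Sparse essentially free factors.}

\begin{lemma}\label{sparse}
For every $\delta>0$ there are continuous functions $\theta_j:X\to[0,1]$, $j\ge1$, with $\sum_j\ocap(\{\theta_j>0\})<\delta$, such that the factor
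$$\pi:X\to Y\subset([0,1]^{\mathbb N})^G,\qquad\pi(x)=(\theta_j(gx))_{j,g},$$
is essentially free.
\end{lemma}

\begin{proof}
Choose $x_0\in X$, with trivial stabilizer in case (a). Since $\ocap(\{x_0\})=0$, Lemma \ref{capacity} gives functions $\theta_j$ with $\theta_j(x_0)=1$, supported in the ball of radius $1/j$ about $x_0$, and with $\ocap(\{\theta_j>0\})<2^{-j}\delta$. The factor $Y$ is minimal.

In case (a), each $g\ne e$ satisfies $\theta_j(gx_0)=0$ for large $j$. So $\pi(x_0)$ has trivial stabilizer and $Y$ is topologically free. As $G$ is not allosteric, $Y$ is essentially free.

In case (b), it suffices to show that $Y$ is infinite. Otherwise every invariant measure would give $\pi^{-1}(\pi(x_0))$ mass $1/|Y|$. This is impossible because that set is contained in $\{\theta_j>0\}$ for all $j$.
\end{proof}

\bigskip
\noindent\textbf{Part 2: Colorings with four colors.}

\begin{lemma}\label{colors}
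For every $h\ne e$ and $\delta>0$ there are a closed set $E\subset X$ with $\ocap(E)<15\delta$ and a locally constant map $c:X\setminus E\to\{0,1\}^2$ such that $c(x)\ne c(hx)$ whenever $x,hx\notin E$.
\end{lemma}

\begin{proof}
Take $(\theta_j)$ from Lemma \ref{sparse}. The closed sets
$$A_n=\{x:|\theta_j(gx)-\theta_j(ghx)|\le1/n\text{ for }j\le n,\ g\in K_n\}$$
decrease to $\pi^{-1}(\Fix(h))$, which is null for every invariant measure. Fix $n$ with $\ocap(A_n)<\delta$.

Choose pairwise disjoint finite sets $T_g\subset(0,1)$, $g\in K_n$, each cutting $[0,1]$ into intervals shorter than $1/n$. Give $x$ the label
$$\ell(x)=\big(|\{t\in T_g:t<\theta_j(gx)\}|\big)_{j\le n,\ g\in K_n}.$$
If $\ell(x)=\ell(hx)$, then $x\in A_n$. The label is locally constant outside the closed set $E_0$ of points with $\theta_j(gx)\in T_g$ for some $j\le n$ and $g\in K_n$. Since the $T_g$ are disjoint, every invariant measure $\mu$ satisfies
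$$\mu(E_0)\le\sum_{j\le n}\sum_{g\in K_n}\mu(\{\theta_j\in T_g\})\le\sum_j\mu(\{\theta_j>0\}).$$
Thus $\ocap(E_0)<\delta$.

Take an open set $O\supset E_0$ with $\ocap(\overline O)<\delta$. Identify the finitely many labels with distinct integers, and extend $\ell|_{X\setminus O}$ to a continuous function $f:X\to\mathbb R$. The closed set $B=\overline O\cup h^{-1}\overline O\cup A_n$ has $\ocap(B)<3\delta$, and
$$|f(hx)-f(x)|\ge1\qquad(x\notin B).$$

The number of labels is not controlled in terms of $\delta$, so we now reduce it. Put
$$\gamma(x)=\min\{1,\max\{0,\,2(f(hx)-f(x))-1\}\}.$$
Then $\{0<\gamma<1\}\subset B$. Where $\gamma>0$ we have $f(hx)>f(x)+1/2$. As $f$ is bounded, there is $M$ such that for every $x$ one of $\gamma(x),\gamma(hx),\dots,\gamma(h^Mx)$ vanishes. Choose $0<t_{-1}<t_0<\dots<t_M<1$ and define
$$r(x)=\min\{i\ge0:\gamma(h^ix)<t_i\},\qquad E_\gamma=\bigcup_{i=0}^Mh^{-i}\{t_{i-1}\le\gamma\le t_i\}.$$
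The set $E_\gamma$ is closed, and $r$ is locally constant outside it. Each number belongs to at most two of the intervals $[t_{i-1},t_i]$, so $\ocap(E_\gamma)\le2\ocap(B)<6\delta$.

Suppose $x\notin E_\gamma$ and $r(x)=m\ge1$. Then $\gamma(h^ix)>t_{i-1}$ for $1\le i<m$, and $\gamma(h^mx)<t_{m-1}$. Hence $r(hx)=r(x)-1$.

Define $\gamma'$, $r'$ and $E_{\gamma'}$ in the same way from $-f$. Put
$$E=B\cup E_\gamma\cup E_{\gamma'},\qquad c=(r\bmod2,\ r'\bmod2).$$
If $x\notin E$, then $\gamma(x)=1$ or $\gamma'(x)=1$. So $r(x)\ge1$ or $r'(x)\ge1$, and the corresponding parity changes from $x$ to $hx$.
\end{proof}

\bigskip
\noindent\textbf{Part 3: Pulling back a castle.}

Let $\Omega$ be the space of families $\omega=(\omega_h)_{h\ne e}$, where $\omega_h:G\to\{0,1\}^2$ satisfies $\omega_h(hg)\ne\omega_h(g)$ for all $g$. Each $\omega_h$ is a proper coloring of a graph of degree at most two. Every partial proper coloring of this graph with four colors extends to a full one, so $\Omega$ is nonempty.

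The space $\Omega$ is compact, metrizable and zero-dimensional, and $G$ acts on it by $(a\omega)_h(g)=\omega_h(ga)$. The action is free, since $(h\omega)_h(e)\ne\omega_h(e)$.

Fix $K$ and $\epsilon$. Theorem \ref{zerodim} gives a castle $(S_i,B_i)$ in $\Omega$ with clopen bases, $(K,\epsilon)$-invariant shapes, and remainder $R$ satisfying $\ocap(R)<\epsilon/2$. By Lemma \ref{capacity} there is a finite $F\subset G$ with
\begin{equation}\label{fraction}
|\{g\in F:g\omega\in R\}|<\epsilon|F|/2\qquad(\omega\in\Omega).
\end{equation}
There are finite sets $I\subset G\setminus\{e\}$ and $W\ni e$ such that membership in each $B_i$ depends only on the values $\omega_h(g)$ with $h\in I$ and $g\in W$. Put
$$S=\bigcup_iS_i,\qquad W_0=WS^{-1}S,\qquad W_1=W_0S^{-1}F.$$
None of these sets depends on $X$. By Lemma \ref{colors}, we can choose colorings $c_h$ ($h\in I$) of $X$ such that the union $E$ of their exceptional sets satisfies $|W_1|\ocap(E)<\epsilon/2$.

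Call $x$ \emph{regular on} a set $T\subset G$ if $Tx\cap E=\emptyset$. In that case there is $\omega\in\Omega$ which \emph{matches $x$ on $T$}, meaning that $\omega_h(g)=c_h(gx)$ for $h\in I$ and $g\in T$. Let $V_i$ be the set of points $x$ which are regular on $W_0$ and for which one, equivalently every, $\omega$ matching $x$ on $W_0$ belongs to $B_i$. This set is open.

We check that $(S_i,V_i)$ is a castle. Suppose $sx=s'x'$ with $x\in V_i$, $x'\in V_{i'}$, $s\in S_i$ and $s'\in S_{i'}$. Put $a=s'^{-1}s$, and let $\omega$ match $x$ on $W_0$. Then $\omega\in B_i$. Moreover $a\omega$ matches $x'$ on $W$, so $a\omega\in B_{i'}$. Thus $s\omega\in sB_i\cap s'B_{i'}$, which forces $(i,s)=(i',s')$.

Let $R_X$ be the remainder of this castle. Suppose $x$ is regular on $W_1$ and $\omega$ matches $x$ on $W_1$. If $g\in F$ and $g\omega\in sB_i$ with $s\in S_i$, then $s^{-1}g\omega$ matches $s^{-1}gx$ on $W_0$, so $gx\in sV_i$. By \eqref{fraction}, fewer than $\epsilon|F|/2$ elements $g\in F$ satisfy $gx\in R_X$. Integrating over $x$ against any invariant measure gives
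$$\ocap(R_X)\le\epsilon/2+|W_1|\ocap(E)<\epsilon.$$
This proves Proposition \ref{urp}. \qed

\section{Proofs of Theorems \ref{dichotomy} and \ref{general}}\label{sec:proofs}

For $N=\{e\}$ the next proposition is due to Meyerovitch \cite[Theorem 9.2]{Mey}. We include a proof which allows a finite normal subgroup.

\begin{proposition}\label{ratio}
Let $N$ be a finite normal subgroup of $G$. If the action of $G/N$ on $X/N$ has the URP, then $\dim(X,G)\le|N|\mdim(X,G)$.
\end{proposition}

\begin{proof}
We may assume that $\mdim(X,G)$ is finite. Fix $m>\mdim(X,G)$, $\epsilon>0$, a compatible metric $\rho$, and an open cover $\mathcal U=\{U_1,\dots,U_q\}$. Choose closed sets $C_a\subset U_a$ which cover $X$. Choose $\eta>0$ such that the $\eta$-neighborhood of $C_a$ lies in $U_a$ for every $a$.

Pull back a castle of $X/N$ with sufficiently invariant shapes, and choose coset representatives for the shapes. This gives a castle $(S_i,V_i)$ in $X$ whose remainder has capacity less than $\epsilon$ and for which
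$$\Widim_\eta(X,\rho_{NS_i})<m|N||S_i|.$$
By Lemma \ref{capacity}, there are closed sets $V_i'\subset V_i$ with $\ocap(X\setminus\bigcup_iS_iV_i')<\epsilon$.

For each $i$, the space $X$ has a finite open cover of order at most $m|N||S_i|$ whose members have $\rho_{NS_i}$-diameter less than $\eta$. Apply Lemma \ref{ostrand} to this cover to obtain families $\mathcal C_{i,s,a}$, indexed by $(s,a)\in S_i\times\{1,\dots,q\}$.

For fixed $a$, the closed sets $s(C\cap V_i')$ with $C\in\mathcal C_{i,s,a}$ are pairwise disjoint and have diameter less than $\eta$. So none of them meets both $C_a$ and $X\setminus U_a$. By Urysohn's lemma there is a continuous function $\xi_a:X\to[0,1]$ which equals $1$ on $C_a$ and on those sets which meet $C_a$, and equals $0$ on $X\setminus U_a$ and on the other sets.

Let $n(x)$ be the number of indices $a$ with $0<\xi_a(x)<1$. For $x\in V_i'$, Lemma \ref{ostrand} gives $\sum_{s\in S_i}n(sx)\le m|N||S_i|$. Hence every invariant measure $\mu$ satisfies
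$$\int n\,d\mu\le q\epsilon+m|N|\sum_i|S_i|\mu(V_i')\le q\epsilon+m|N|.$$

Triangulate $[0,1]^q$ so finely that the open stars of the vertices have diameter less than $1$. Let $\mathcal V$ be the cover of $X$ by their preimages under $(\xi_1,\dots,\xi_q)$. The image of $x$ lies in a face of the cube of dimension $n(x)$, so $\ord(\mathcal V,x)\le n(x)$. Each nonempty member of $\mathcal V$ meets some $C_a$. Then $\xi_a>0$ on that member, so it lies in $U_a$. Thus $\mathcal V$ refines $\mathcal U$. Let $\epsilon\to0$ and $m\to\mdim(X,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Proposition \ref{urp} gives (1)$\Rightarrow$(2). Proposition \ref{ratio} with $N=\{e\}$ and Theorem \ref{meyerovitch} give (2)$\Rightarrow$(3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(5) is immediate, and (5)$\Rightarrow$(1) is Theorem \ref{counterexample}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
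Suppose first that some infinite minimal action has an invariant measure giving positive mass to the points with infinite stabilizer. Then $k(G)=\infty$. The action $X$ of Proposition \ref{construction} shows that $C(G,d)=0$. It has $\mdim(X,G)=0$, and $\dim(X,G)=\infty$ by Theorem \ref{meyerovitch}. This proves the theorem in this case.

From now on, assume that almost every stabilizer is finite for every invariant measure of every infinite minimal action. Let $N$ be a finite normal subgroup of $G$. By \cite{JPQ}, there is a minimal $G/N$-action $X_N$ of mean dimension $d/2$ which does not embed in $([0,1]^d)^{G/N}$. It is infinite, so $|N|\le k(G)$. Together with Lemma \ref{finitestab}, this gives
\begin{equation}\label{kformula}
k(G)=\sup\{|N|:N\text{ is a finite normal subgroup of }G\}.
\end{equation}

As a $G$-action, $X_N$ has mean dimension $d/(2|N|)$. An embedding of it in $([0,1]^d)^G$ would take values in the $N$-fixed points, which form the shift $([0,1]^d)^{G/N}$. So there is no such embedding, and $C(G,d)\le d/(2|N|)$. The groups $G$ and $G/N$ have the same invariant measures on $X_N$, so
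$$\dim(X_N,G)=\dim(X_N,G/N)\ge\frac d2=|N|\mdim(X_N,G).$$
By \eqref{kformula}, we have proved that $C(G,d)\le d/(2k(G))$ and that no factor smaller than $k(G)$ works.

Finally, suppose $k(G)<\infty$. A product of two finite normal subgroups is again one, so $G$ has a largest finite normal subgroup $N$, and $|N|=k(G)$. By Lemma \ref{finitestab}, every infinite minimal $G/N$-action is essentially free. If $X$ is an infinite minimal $G$-action, then $X/N$ is an infinite minimal $G/N$-action, and it has the URP by Proposition \ref{urp}. Proposition \ref{ratio} now gives $\dim(X,G)\le k(G)\mdim(X,G)$. For finite $X$ both sides vanish. The assertion about almost embeddings follows from Theorem \ref{meyerovitch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DH} T. Downarowicz and D. Huczek, \emph{Dynamical quasitilings of amenable groups}, Bull. Pol. Acad. Sci. Math. 66 (2018).

\bibitem{DL} A. Dranishnikov and M. Levin, \emph{A free $\mathbb Z$-action by isometries on a compact metric space which is not embeddable into a cubical shift}, arXiv:2508.14628.

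\bibitem{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem{Gro} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps I}, Math. Phys. Anal. Geom. 2 (1999).

\bibitem{GutLiu} Y. Gutman and C. Liu, \emph{Generic sharp shift embedding for amenable group actions with the uniform Rokhlin property and comparison}, arXiv:2609.31735.

\bibitem{GQT} Y. Gutman, Y. Qiao and M. Tsukamoto, \emph{Application of signal analysis to the embedding problem of $\mathbb Z^k$-actions}, Geom. Funct. Anal. 29 (2019).

\bibitem{GT} Y. Gutman and M. Tsukamoto, \emph{Embedding minimal dynamical systems into Hilbert cubes}, Invent. Math. 221 (2020).

\bibitem{JPQ} L. Jin, K. K. Park and Y. Qiao, \emph{Mean dimension and a non-embeddable example for amenable group actions}, arXiv:2101.01458.

\bibitem{Jos1} M. Joseph, \emph{Continuum of allosteric actions for non-amenable surface groups}, Ergodic Theory Dynam. Systems 44 (2024).

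\bibitem{Jos2} M. Joseph, \emph{Amenable wreath products with non almost finite actions of mean dimension zero}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020).

\bibitem{Lin} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. 89 (1999).

\bibitem{LT} E. Lindenstrauss and M. Tsukamoto, \emph{Mean dimension and an embedding problem: an example}, Israel J. Math. 199 (2014).

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000).

\bibitem{Mey} T. Meyerovitch, \emph{A new notion of dimension for dynamical systems and shift embeddability}, arXiv:2601.13161.

\bibitem{Nar} P. Naryshkin, \emph{URP, comparison, mean dimension, and sharp shift embeddability}, arXiv:2410.01757.

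\bibitem{Niu} Z. Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C$^*$-algebras}, J. Anal. Math. 146 (2022).

\bibitem{Shi} R. Shi, \emph{A sharp embedding theorem for topological dynamical systems}, arXiv:2609.05664.

\end{thebibliography}

\end{document}
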